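\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pf}{\noindent{\bf Proof}\\}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pp}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[A complete rigidity criterion]{A complete rigidity criterion for generalized Veech--Sataev extensions of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $d$-point extensions of an irrational rotation by a step function are rigid. The criterion holds for all angles, marked points, permutations and invariant measures, and it settles the grey zone left open by Ferenczi and Hubert. For an angle with bounded partial quotients, rigidity for Lebesgue measure means that the marked points can be enclosed in thin Rokhlin towers whose two sides carry the same permutation. We deduce that almost every choice of marked points gives a rigid system. We also build a family of interval exchanges which are all non rigid and almost all non linearly recurrent, and a minimal system with both rigid and non rigid ergodic measures.
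\end{abstract}
\maketitle

The first minimal interval exchanges with several invariant measures were the two-point extensions of rotations built by W.A. Veech in 1969 \cite{ve69}. E.A. Sataev \cite{sat} allowed more marked points and more copies of the circle, and commutative extensions were studied in \cite{ste}, \cite{mer}, \cite{gp}. All these systems belong to the following class, considered by S. Ferenczi and P. Hubert in \cite{fh}. Let $Rx=x+\alpha$ be an irrational rotation of $\T=\R/\Z$. Take {\em marked points} $0=\beta_0<\beta_1<\dots<\beta_r<1$, $r\geq1$, and permutations $\sigma_0,\dots,\sigma_r$ of $\{1,\dots,d\}$. Put $\sigma(x)=\sigma_i$ on $[\beta_i,\beta_{i+1}[$, with $\beta_{r+1}=1$. The {\em generalized Veech--Sataev system} is the interval exchange
$$T(x,s)=(Rx,\sigma(x)s).$$
Its powers are $T^m(x,s)=(R^mx,\psi_m(x)s)$, where $\psi_m(x)=\sigma(R^{m-1}x)\cdots\sigma(x)$.

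Almost every interval exchange is rigid \cite{vs}. The rigid ones have been identified among three-interval exchanges \cite{fhz} and among square-tiled interval exchanges \cite{fh2}; further non rigid examples are in \cite{rob}. For the class above, it is shown in \cite{fh} that $T$ is rigid if $\alpha$ has unbounded partial quotients, and non rigid if it is linearly recurrent. The remaining cases are called there the {\em grey zone}. In it, that paper gives a sufficient condition for non-rigidity (some marked point is isolated at every scale), a sufficient condition for rigidity (the permutations commute and all the marked points cluster together), and a full answer for $d=2$ with at most three marked points other than $0$ and $1-\alpha$. Its Theorem 1 is the first example of an interval exchange which is neither rigid nor linearly recurrent. The characterization of rigidity in the whole class is left open.

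We give this characterization, with no assumption of minimality, commutation or rational independence. A {\em tower} of width $w$ and height $m$ is a family of disjoint arcs $I,RI,\dots,R^{m-1}I$, with $I=[x,x+w]$, none of which has a marked point as an endpoint. We call it {\em neutral} if $\psi_m(x)=\psi_m(x+w)$. Let $q_n$ be the denominators of the convergents of $\alpha$.

\begin{theorem}\label{main} Let $T$ be any generalized Veech--Sataev system and $\mu$ any invariant probability.
\begin{itemize}
\item[(a)] $T$ is rigid for $\mu$ if and only if some subsequence of $(d!\,q_n)$ is a rigidity sequence. This is always the case if $\alpha$ has unbounded partial quotients.
\end{itemize}
Suppose now that $\alpha$ has bounded partial quotients.
\begin{itemize}
\item[(b)] $T$ is rigid for Lebesgue measure if and only if, for every $\epsilon>0$, the points $\beta_0,\dots,\beta_r$ can be covered by finitely many disjoint neutral towers such that the largest width times the largest height is less than $\epsilon$.
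\item[(c)] $T$ is rigid for $\mu$ if and only if it has a limit surface (Definition \ref{dlim}) in which all the components carrying $\mu$ are tori.
\end{itemize}
\end{theorem}

When the permutations commute, (b) becomes a Diophantine condition (Corollary \ref{comm}); this covers $d=2$ with any number of marked points. For every $\alpha$ with bounded partial quotients we obtain three more results. Whatever the permutations, $T$ is rigid for almost all marked points (Theorem \ref{typ}); for non commuting permutations, \cite[Proposition 18]{fh} constructs rigid examples when $d=3$ and $r=1$. If one marked point is fixed at $1-\alpha$, then $T$ may be non rigid for {\em every} position of the other one, and non linearly recurrent for almost every position (Proposition \ref{four}). A single marked point besides $0$ is enough for a non rigid, non linearly recurrent example (Proposition \ref{three}). Finally, the measure does matter in (c): Proposition \ref{dep} gives a minimal system with both rigid and non rigid ergodic measures. It shows that Theorem 15 of \cite{fh} does not hold as stated for every ergodic measure.

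In place of word combinatorics we use limits of branched covers of the torus. The passage to the limit, and Lemma \ref{inv}, follow the idea of H. Masur's criterion for unique ergodicity \cite{ma}, \cite{mat}. Grouping the discontinuities of a step cocycle in clusters is classical in the commutative case, see \cite{gp}, \cite{cp}, and our proof of rigidity extends the mechanism of \cite[Lemma 16]{fh}. The main new step is the converse. A rigidity time forces a horizontal translation to almost commute with the whole vertical flow, and this is impossible near a branch point of the limit.

\section{Definitions}

\subsection{Rigidity}
We write $\lambda$ for the normalized Lebesgue measure on $Y=\T\times\{1,\dots,d\}$, and $\|x\|$ for the distance from $x$ to $\Z$.

\begin{definition} A sequence of integers $Q_k\to\infty$ is a {\em rigidity sequence} for $\mu$ if $\mu(T^{Q_k}B\,\Delta\, B)\to0$ for every measurable set $B$. If there is one, $T$ is {\em rigid} for $\mu$. \end{definition}

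An invariant probability $\mu$ projects onto the Lebesgue measure of $\T$, so $\mu\leq d\lambda$. Its density is invariant. We call the set $E$ where this density is positive the {\em carrier} of $\mu$.

\begin{lemma}\label{rig} $(Q_k)$ is a rigidity sequence for $\mu$ if and only if
$$\|Q_k\alpha\|\to0\quad\mbox{and}\quad\lambda\{(x,s)\in E:\psi_{Q_k}(x)s\neq s\}\to0.$$
\end{lemma}
\pf Rigidity along $(Q_k)$ means that $T^{Q_k}z\to z$ in $\mu$-measure: test on small intervals in one direction, and use the density of continuous functions in the other. Convergence in measure is the same for the equivalent measures $\mu$ and $\lambda|_E$. \qed\\

In particular, if $T$ is rigid for $\lambda$, it is rigid for every invariant measure.

\subsection{Rotations}
Let $\alpha=[0,a_1,a_2,\dots]$, with convergents $p_n/q_n$, and put $\theta_n=q_n\alpha-p_n$. Then $\theta_n$ has the sign of $(-1)^n$, and $(q_n+q_{n+1})^{-1}<|\theta_n|<q_{n+1}^{-1}$. If the $a_n$ are bounded, then $q_{n+1}/q_n$ is bounded and there is $c>0$ such that
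\begin{equation}\label{bad} |k|\,\|k\alpha\|\geq c\quad\mbox{for all integers } k\neq0.\end{equation}
The letter $C$ stands for constants depending only on $\alpha$.

\subsection{Linear recurrence}
We code $T$ by the intervals $[\beta_i,\beta_{i+1}[\,\times\{s\}$. It is {\em linearly recurrent} if, for some $K$, each word of length $m$ of this coding appears in each word of length $Km$. Every cylinder of length $m$ then has measure at least $1/(Km)$. For large $m$, these cylinders project onto the arcs cut by the points $\beta_j-l\alpha$, $0\leq l<m$. So $T$ is not linearly recurrent as soon as
\begin{equation}\label{nlr} \beta_1\notin\Z\alpha+\Z\quad\mbox{and}\quad\liminf_{|k|\to\infty}|k|\,\|\beta_1-k\alpha\|=0.\end{equation}

\section{The Veech--Sataev surface}\label{surf}

We use the geometric model of \cite{mat}, \cite{fh}, in coordinates where the flow is vertical. Let $\Lambda$ be the lattice generated by $(1,0)$ and $(-\alpha,1)$, let $X=\R^2/\Lambda$, and let $b_i=(\beta_i,\frac12)\in X$. Cut $d$ copies of $X$ along the circle $y=\frac12$. Glue them so that a path going up through $(x,\frac12)$ passes from copy $s$ to copy $\sigma(x)s$. This gives a covering $\pi:M\to X$ of degree $d$, branched at most over the $b_i$. The {\em monodromy} of a loop avoiding the $b_i$ is the permutation of a fibre obtained by lifting the loop.

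Let $V_\tau$ and $H_h$ be the vertical and horizontal flows on $M$. They are defined almost everywhere and preserve the normalized area, still denoted by $\lambda$. Up to a null set, $M=Y\times\,]-\frac12,\frac12[$, and for integers $m$
$$V_m(x,s,y)=(T^m(x,s),y),\qquad H_h(x,s,y)=(x+h,s,y).$$
We identify a $T$-invariant set $E$ with the $V$-invariant set $E\times\,]-\frac12,\frac12[$. By Lemma \ref{rig}, $(Q_k)$ is a rigidity sequence for a measure with carrier $E$ if and only if there are real numbers $h_k\equiv Q_k\alpha$ modulo $1$ such that
\begin{equation}\label{flow} h_k\to0\quad\mbox{and}\quad\lambda\{z\in E:V_{Q_k}z\neq H_{h_k}z\}\to0.\end{equation}

A tower with basis $[x,x+w]$ and height $m$ corresponds to the rectangle $[x,x+w]\times[0,m]$, whose interior is embedded in $X$. The rectangle contains $b_i$ exactly when the tower contains $\beta_i$. Its boundary has monodromy $\psi_m(x+w)^{-1}\psi_m(x)$, which is trivial exactly when the tower is neutral.

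\section{Renormalization of the marked points}

In this section $\alpha$ has bounded partial quotients. In Sections \ref{lim} and \ref{ue}, $\pi:M\to X$ may be any finite covering branched over finitely many points $b_i$; this is needed for Theorem \ref{typ}.

\subsection{The torus at scale $n$}
Put
$$L_n(x,y)=(q_nx+\theta_ny,\ q_{n+1}x+\theta_{n+1}y).$$
This map has determinant $\pm1$, and $L_n(p-k\alpha,k)=(pq_n-kp_n,\ pq_{n+1}-kp_{n+1})$. Hence $L_n\Lambda=\Z^2$, and $L_n$ is an area-preserving isomorphism from $X$ onto $\T^2$. We have
\begin{equation}\label{pos} L_nb_i-L_nb_j=\big(q_n(\beta_i-\beta_j),\ q_{n+1}(\beta_i-\beta_j)\big).\end{equation}
This vector is small in $\T^2$ exactly when $\beta_i-\beta_j\equiv k\alpha+u$ with $|k|/q_n$ and $q_n|u|$ small. This is the closeness in Rokhlin towers which \cite{fh} reads on the Ostrowski expansions.

Let $\pi_n=L_n\circ\pi$, and
$$e_n=(1,q_{n+1}/q_n),\qquad f_n=(q_n\theta_n,q_n\theta_{n+1}).$$
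Under $\pi_n$, the maps $H_{u/q_n}$ and $V_{\tau q_n}$ project to the translations by $ue_n$ and $\tau f_n$. These two vectors are bounded and $\det(e_n,f_n)=\pm1$. Moreover {\em every accumulation point of $(e_n)$ has irrational slope}: indeed $q_{n+1}/q_n=[a_{n+1},a_n,\dots,a_1]$ has bounded entries, so its accumulation points have infinite continued fractions.

\subsection{Limit surfaces}\label{lim}
Take any sequence of integers $n\to\infty$. After extraction, $e_n\to e$, $f_n\to f$, and each $L_nb_i$ converges. Let $Z\subset\T^2$ be the set of the limits of the $L_nb_i$. Let $K_\delta$ be the complement of the open discs of radius $\delta$ centred on $Z$.

Fix a small $\delta$. For large $n$, $\pi_n$ is unbranched over $K_\delta$. Up to isomorphism, $K_\delta$ has finitely many coverings of a given degree. After a new extraction, all the $\pi_n$ are therefore isomorphic over $K_\delta$ to one covering $\pi_\infty:M_\infty\to\T^2\setminus Z$. For $\delta'<\delta$ the set $K_{\delta'}$ retracts by deformation onto $K_\delta$, so the isomorphisms extend over $K_{\delta'}$ for large $n$. We obtain $\delta_n\to0$ and isomorphisms of coverings
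$$\Phi_n:\pi_\infty^{-1}K_{\delta_n}\to\pi_n^{-1}K_{\delta_n}.$$
They preserve the normalized area $\lambda$.

\begin{lemma}\label{inv} Let $E\subset M$ be $V$-invariant. After a further extraction, there is a union $E_\infty$ of connected components of $M_\infty$ such that $\lambda(\Phi_n^{-1}E\,\Delta\,E_\infty)\to0$. \end{lemma}
\pf Let $\chi_n$ be the indicator function of $\Phi_n^{-1}E$. We may assume that it converges weakly in $L^2$ to a function $\chi$. Let $U$ be a disc around a given point of $M_\infty$, small compared with the distance to the punctures. For $z,z'\in U$ write $z'-z=ue_n+\tau f_n$. For large $n$ we have $\Phi_nz'=V_{\tau q_n}H_{u/q_n}\Phi_nz$. Since $E$ is $V$-invariant,
$$\iint_{U\times U}|\chi_n(z)-\chi_n(z')|\,d\lambda(z)d\lambda(z')\leq C\sup_{|h|\leq C/q_n}\lambda(E\,\Delta\,H_hE).$$
The right side tends to $0$, by continuity of translations in $L^1$. The left side is $2\int_U\chi_n\int_U(1-\chi_n)$. Thus $\chi=0$ almost everywhere on $U$, or $\chi=1$ almost everywhere on $U$. So $\chi$ is the indicator function of a union of components. Finally, indicator functions converging weakly to an indicator function converge in $L^1$. \qed

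\begin{definition}\label{dlim} A covering $M_\infty$ obtained in this way is a {\em limit surface}. If $E$ is the carrier of $\mu$, the components of $E_\infty$ are those {\em carrying $\mu$}. A component is a {\em torus} if its monodromy around every point of $Z$ is trivial, that is, if it extends to an unbranched covering of $\T^2$. \end{definition}

Every sequence $n\to\infty$ has a subsequence which defines a pair $(M_\infty,E_\infty)$. For Lebesgue measure, $E_\infty=M_\infty$.

\subsection{Unique ergodicity}\label{ue}
The next statement is a case of Masur's criterion.

\begin{corollary}\label{erg} If some limit surface is connected, then $V$ is ergodic; for a Veech--Sataev surface, $T$ is then uniquely ergodic. This holds if $M$ is connected and the $L_nb_i$ have distinct limits along some subsequence. \end{corollary}
\pf In Lemma \ref{inv}, $E_\infty$ is empty or is $M_\infty$, and $\lambda(E)=\lambda(E_\infty)$. Unique ergodicity follows, since all $T$-invariant measures are absolutely continuous. If the limits are distinct, $K_\delta$ is a deformation retract of $\T^2\setminus\{L_nb_i\}$, so the covering remains connected over $K_\delta$. \qed\\

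We shall combine it with a classical fact.

\begin{lemma}\label{sep} $\|q_n\beta\|\to0$ if and only if $\beta\in\Z\alpha+\Z$. \end{lemma}
\pf One direction is clear. Suppose $q_n\beta\equiv\xi_n$ modulo $1$ with $\xi_n\to0$. The integer $\xi_{n+1}-a_{n+1}\xi_n-\xi_{n-1}$ tends to $0$, so it vanishes for large $n$. Then $\xi_n=uq_n+y\theta_n$ for constants $u,y$, and $u=0$. Hence $L_n(\beta,-y)\in\Z^2$, that is, $(\beta,-y)\in\Lambda$. \qed

\section{Rigidity}

\subsection{Unbounded partial quotients}
This case is Proposition 11 of \cite{fh}. We include a short proof.

\begin{pp}\label{unb} If $a_{n+1}\to\infty$ along a subsequence, then along this subsequence $d!\,q_n$ is a rigidity sequence for every invariant measure. \end{pp}
\pf The function $\psi_{q_n}$ has at most $(r+1)q_n$ discontinuities. So it is constant on the arc from $x$ to $x+d!\,\theta_n$, except for $x$ in a set of measure at most $(r+1)d!\,q_n|\theta_n|\leq(r+1)d!/a_{n+1}$. Outside this set, $\psi_{d!q_n}(x)=\psi_{q_n}(x)^{d!}$ is the identity. We conclude by Lemma \ref{rig}. \qed

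\subsection{The criterion}
From now on, {\em $\alpha$ has bounded partial quotients}, and $\mu$ is an invariant probability with carrier $E$.

\begin{pp}\label{suff} If all the components of $E_\infty$ are tori, then $d!\,q_n$ is a rigidity sequence for $\mu$ along the subsequence which defines $(M_\infty,E_\infty)$. \end{pp}
\pf Put $Q_n=d!\,q_n$ and $h_n=d!\,\theta_n$. Follow $V$ for time $Q_n$, then $H$ for time $-h_n$. Under $\pi_n$ this path projects to the two consecutive segments $d!f_n$ and $-d!\,q_n\theta_ne_n$. Their sum is $d!\,(0,\det(e_n,f_n))$, which is a fixed vector $d!\,(0,\pm1)$ for large $n$. They form a loop of $\T^2$ which is homotopic to a $d!$-th power, and these loops converge uniformly as $n\to\infty$.

For almost every $z\in E_\infty$, the limit loop based at $\pi_\infty z$ avoids $Z$. Its lift from $z$ is closed, because $E_\infty$ extends to an unbranched covering of $\T^2$ of degree at most $d$. For large $n$ the $n$-th loop is homotopic to the limit loop in $K_{\delta_n}$, with fixed base point, so its lift is closed too. Applying $\Phi_n$ gives $V_{Q_n}\Phi_nz=H_{h_n}\Phi_nz$ for all large $n$. Dominated convergence and Lemma \ref{inv} now give (\ref{flow}). \qed

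\begin{pp}\label{nec} If $T$ is rigid for $\mu$, there is a limit surface for which all the components of $E_\infty$ are tori. \end{pp}
\pf Take $Q_k$ and $h_k$ as in (\ref{flow}). Let $G_k=\{z\in E:V_{Q_k}z=H_{h_k}z\}$. If $z$ and $V_\tau z$ are both in $G_k$, then
$$V_\tau H_{h_k}z=V_\tau V_{Q_k}z=V_{Q_k}V_\tau z=H_{h_k}V_\tau z.$$
As $V_\tau$ preserves $E$ and $\lambda$, we get
\begin{equation}\label{com}\sup_{\tau\in\R}\lambda\{z\in E:V_\tau H_{h_k}z\neq H_{h_k}V_\tau z\}\leq2\lambda(E\setminus G_k)\to0.\end{equation}
The time $Q_k$ plays no further role, and we choose the scale according to $h_k$, which is not $0$. Define $n=n(k)$ by $q_n\leq1/|h_k|<q_{n+1}$, and put $u_k=q_nh_k$. Then $1/C\leq|u_k|\leq1$. After extraction, $u_k\to u\neq0$ and the $n(k)$ define a pair $(M_\infty,E_\infty)$.

Let $Z'$ be the set of points of $Z$ around which $E_\infty$ has non trivial monodromy. The covering $E_\infty$ extends over $\T^2\setminus Z'$. Suppose that $Z'$ is not empty, and let $\tilde Z'\subset\tilde Z$ be the preimages of $Z'$ and $Z$ in $\R^2$. Since $e$ has irrational slope, a line of direction $e$ contains at most $\#Z$ points of $\tilde Z$. So there is $p\in\tilde Z'$ such that the open half-line $p+\R_{>0}\,ue$ does not meet $\tilde Z'$. As $\tilde Z'$ is closed and discrete, for small $\eta>0$ the parallelogram
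$$\{p+aue+bf:\ -\eta\leq a\leq1-\eta,\ |b|\leq\eta\}$$
contains no other point of $\tilde Z'$, and $p$ lies in its interior. After a small translation this is still true, and the boundary avoids $\tilde Z$. In $\R^2\setminus\tilde Z'$ the boundary is freely homotopic to a small circle around $p$. Hence, for some $z_0\in E_\infty$, the lift from $z_0$ of the loop with successive sides $ue$, $2\eta f$, $-ue$, $-2\eta f$ is not closed.

This property is stable under small perturbations. There is thus a neighbourhood $W\subset E_\infty$ of $z_0$ such that, for all large $k$ and all $z\in W$, the lift from $z$ of the loop with sides $u_ke_n$, $2\eta f_n$, $-u_ke_n$, $-2\eta f_n$ lies over $K_{\delta_n}$ and is not closed. Applying $\Phi_n$, we find
$$V_{2\eta q_n}H_{h_k}\Phi_nz\neq H_{h_k}V_{2\eta q_n}\Phi_nz\qquad(z\in W).$$
By Lemma \ref{inv}, $\lambda(E\cap\Phi_nW)\to\lambda(W)>0$. This contradicts (\ref{com}), so $Z'$ is empty. \qed\\

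\noindent{\bf Proof of Theorem \ref{main}}\\
Parts (a) and (c) follow from Propositions \ref{unb}, \ref{suff} and \ref{nec}. For (b) we must show that the condition on towers holds if and only if some limit surface is a union of tori.

Take such a limit surface and a small $\eta>0$. For large $n$, the parallelograms $p+[-\eta,\eta]e_n+[-\eta,\eta]f_n$, $p\in Z$, are embedded and disjoint, they contain all the $L_nb_i$, and their boundaries have trivial monodromy. Their preimages by $L_n$ are rectangles of width $2\eta/q_n$ and height $2\eta q_n$. Move the horizontal sides by less than $1$ to bring them to integer heights. The images move by $O(1/q_n)$, so the properties above persist. By Section \ref{surf} we get disjoint neutral towers covering the $\beta_i$, for which width times height is $4\eta^2+o(1)$.

Conversely, take towers for a given $\epsilon$, and discard those containing no marked point. Let $w$ and $m$ be the largest width and height. Choose $n$ with $q_n\leq\sqrt{m/w}<q_{n+1}$; it tends to infinity as $\epsilon\to0$. Since $wq_n\leq\sqrt\epsilon$ and $m/q_n\leq C\sqrt\epsilon$, the images by $L_n$ of the corresponding rectangles have diameter at most $C\sqrt\epsilon$. Let $\epsilon\to0$ and extract a limit surface. For large $n$, a fixed small circle around a point of $Z$ encloses some of these images, which have disjoint interiors and contain all the branch points inside the circle. Its monodromy is a product of conjugates of their boundary monodromies, so it is trivial. \qed

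\subsection{Commuting permutations}
Let $\kappa_i=\sigma_{i-1}^{-1}\sigma_i$ be the jump at $\beta_i$, with $\sigma_{-1}=\sigma_r$.

\begin{corollary}\label{comm} Suppose the $\sigma_i$ commute. Then $T$ is rigid for $\lambda$ if and only if there is an equivalence relation $\sim$ on $\{0,\dots,r\}$ such that the product of the $\kappa_i$ over each class is the identity, and
$$\liminf_{n\to\infty}\ \max_{i\sim j}\big(\|q_n(\beta_i-\beta_j)\|+\|q_{n+1}(\beta_i-\beta_j)\|\big)=0.$$
If the $\sigma_i$ generate a transitive group, the same criterion holds for each invariant measure. \end{corollary}
\pf The monodromy around a disc is, up to inversion, the product of the $\kappa_i$ for the $b_i$ inside. If a limit surface is a union of tori, let $i\sim j$ when $L_nb_i$ and $L_nb_j$ have the same limit, and use (\ref{pos}). Conversely, extract a limit surface from a sequence realizing the lower limit. The indices converging to a given point of $Z$ form a union of classes, so the monodromy there is trivial.

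In a transitive commutative group, only the identity has a fixed point. The condition $\psi_Q(x)s\neq s$ then depends only on $x$, so by Lemma \ref{rig} all invariant measures have the same rigidity sequences. \qed\\

For $d=2$, the condition on the classes says that each contains an even number of discontinuities of $\sigma$.

\section{Inside the grey zone}

\subsection{Typical marked points}

\begin{theorem}\label{typ} Fix $\alpha$ with bounded partial quotients and arbitrary permutations $\sigma_0,\dots,\sigma_r$. Then $T$ is rigid for $\lambda$, hence for every invariant measure, for almost all $(\beta_1,\dots,\beta_r)$. In a family where $\beta_t=1-\alpha$ for a fixed index $t$, the system is rigid for $\lambda$ either for almost all values of the other marked points, or for none. \end{theorem}
\pf In the first case put $\Sigma=\{b_0\}$. In the second, let $\Sigma$ be the vertical segment of length $1$ going up from $b_t$ to $b_0$. Let $\ell$ be the number of free marked points; we may assume $\ell\geq1$.

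Let $\mathcal H$ be the Hurwitz space of pairs formed by an $\ell$-tuple $\mathbf z$ of distinct points of $X\setminus\Sigma$ and an isomorphism class of coverings of degree $d$ of $X\setminus(\Sigma\cup\mathbf z)$. Moving the points carries the covering along. This makes $\mathcal H$ a finite covering of the space of $\ell$-tuples, and we give it the lifted Lebesgue measure. Our family is connected, so it lies in one component $\mathcal H_0$. Consider the following property.

\smallskip
\noindent{\em $(N)$ For some point of $\mathcal H_0$, there is a closed disc containing $\Sigma\cup\mathbf z$ in its interior, whose boundary has trivial monodromy.}
\smallskip

In the first case $(N)$ holds: take all the $\beta_i$ close to $0$, so that $\sigma=\sigma_r$ on both sides of them. In the second case $(N)$ holds as soon as one parameter is rigid. Indeed, $L_n\Sigma$ has length $O(1/q_n)$, so Theorem \ref{main}(c) gives disjoint discs with trivial boundary monodromy which cover $\Sigma\cup\mathbf z$, and we join them into one disc by thin bands. It remains to show that $(N)$ implies rigidity almost everywhere.

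For $\epsilon<\frac14$, let $D_n(\epsilon)\subset X$ be the preimage by $L_n$ of the closed disc of radius $\epsilon$ centred at $L_nb_0$. Let $U_n(\epsilon)$ be the set of points of $\mathcal H_0$ at which $D_n(\epsilon)$ is a disc as in $(N)$. For large $n$, $\Sigma$ is interior to $D_n(\epsilon)$, and an isotopy fixing $\Sigma$ carries the disc given by $(N)$ onto $D_n(\epsilon)$. We may then move the points freely inside it. So $U_n(\epsilon)$ projects onto all the $\ell$-tuples in this disc, and its measure is at least $\epsilon^{2\ell}$. Therefore
$$G(\epsilon)=\bigcup_{\epsilon'<\epsilon}\ \limsup_{n\to\infty}U_n(\epsilon')$$
has positive measure. It is invariant when one of the points moves vertically without meeting $\Sigma$ or the other points, because $L_n$ turns such a move into one of length $O(1/q_n)$.

We claim that $G(\epsilon)$ has full measure. Fix the positions $\mathbf z'$ of all the free points but one. The corresponding slice of $\mathcal H_0$ is a finite covering of $X\setminus(\Sigma\cup\mathbf z')$. It extends to a covering of $X$ branched over $b_0$ and $\mathbf z'$, and its intersection with $G(\epsilon)$ is invariant under the vertical flow, up to a null set. Since $L_n$ preserves area, the set of $\mathbf z'$ for which two of the points $L_nb_0$, $L_n\mathbf z'$ are $\delta$-close has measure $O(\delta^2)$, uniformly in $n$. So for almost every $\mathbf z'$ these points have distinct limits along some subsequence. By Corollary \ref{erg}, the vertical flow is then ergodic on each component of the slice. Thus, in every product chart, the indicator function of $G(\epsilon)$ is almost everywhere independent of each of the $\ell$ points. As $\mathcal H_0$ is connected, it is constant almost everywhere, which proves the claim.

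The set $G=\bigcap_{j\geq5}G(1/j)$ has full measure and is invariant under vertical moves. Small vertical moves of the points of our family sweep out an open subset of $\mathcal H_0$. By Fubini's theorem, almost every parameter of the family is in $G$. For such a parameter there is a limit surface in which $Z$ is a single point with trivial monodromy, and Proposition \ref{suff} applies. \qed

\subsection{Non rigid examples}
In the example of \cite[Theorem 1]{fh}, $\sigma$ is continuous at $0$, and linear recurrence fails because a marked point approaches the orbit of $0$. In the next two examples it fails because two true singularities approach each other. Both work for every $\alpha$ with bounded partial quotients. The first shows that the second alternative of Theorem \ref{typ} occurs.

\begin{pp}\label{four} Let $d=4$, $r=2$, $\beta_2=1-\alpha$, $\sigma_0=(12)$, $\sigma_1=(34)$, $\sigma_2=(23)$. For every $\beta_1\in\,]0,1-\alpha[$, $T$ is not rigid for $\lambda$. It is uniquely ergodic if $\beta_1\notin\Z\alpha+\Z$, and it is not linearly recurrent for almost every $\beta_1$. \end{pp}
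\pf Let $\Sigma$ be the segment from $b_2$ to $b_0$ used above. The monodromy around $\Sigma$ is conjugate to $(\sigma_0\sigma_2)^{-1}\sigma_2\sigma_1=(13)(34)$, which has order $3$. The monodromy around $b_1$ is conjugate to $(12)(34)$, which has order $2$. In any limit surface, $L_n\Sigma$ shrinks to a point. The monodromy around this point is either an element of order $3$, or the product of such an element and one of order $2$. It is never trivial, so $T$ is not rigid.

The circle $y=0$ meets $\Sigma$ in only one point, and the $\sigma_i$ generate a transitive group. Hence $M$ is connected over $X\setminus(\Sigma\cup\{b_1\})$. If $\beta_1\notin\Z\alpha+\Z$, then by Lemma \ref{sep} $L_nb_1$ and $L_n\Sigma$ have distinct limits along a subsequence. The limit surface is then connected, and Corollary \ref{erg} applies.

Finally, Kurzweil's theorem \cite{kur} states that if $\alpha$ has bounded partial quotients and $(\epsilon_k)$ is non increasing with $\sum\epsilon_k=\infty$, then almost every $\beta$ satisfies $\|\beta-k\alpha\|<\epsilon_k$ for infinitely many $k$. With $\epsilon_k=1/(k\log k)$ we get (\ref{nlr}). \qed\\

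For $r=1$ and $d=2$, non-rigidity is equivalent to linear recurrence \cite[Proposition 19]{fh}. This fails already for $d=3$.

\begin{pp}\label{three} Let $d=3$, $r=1$, $\sigma_0=(12)$, $\sigma_1=(23)$, and $\beta_1=\beta\notin\Z\alpha+\Z$. Then $T$ is uniquely ergodic, and it is rigid if and only if
$$\inf\{|k|\,\|\beta-k\alpha\|:\ k\mbox{ even},\ k\neq0\}=0.$$
For some $\beta$ it is neither rigid nor linearly recurrent. \end{pp}
\pf Unique ergodicity follows from Lemma \ref{sep} and Corollary \ref{erg}. A tower containing just one of the points $0$, $\beta$ is not neutral. Suppose a thin tower, of width $w$ and height $m$, contains both. Then $\|\beta-k\alpha\|<w$, where $k$ is the difference between their levels and $0<|k|<m$. The tower is neutral if and only if $\sigma_0g\sigma_1=\sigma_1g\sigma_0$, where $g$ is the product of the $|k|-1$ transpositions met between these levels. This equation says that $g$ conjugates the $3$-cycle $\sigma_1\sigma_0$ to its inverse. It holds exactly when $g$ is odd, that is, when $k$ is even. Conversely, if $|k|\,\|\beta-k\alpha\|$ is small, then by (\ref{bad}) both points lie in a tower of height $|k|+1$ and width $4\|\beta-k\alpha\|$. Theorem \ref{main}(b) gives the criterion.

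Now take $\beta\equiv\alpha+2\sum_j\theta_{n_j}$, where $(n_j)$ is increasing and $n_{j+1}-n_j\to\infty$. The integer $K_j=1+2\sum_{i\leq j}q_{n_i}$ is odd, $K_j\leq Cq_{n_j}$, and $\|\beta-K_j\alpha\|\leq C/q_{n_{j+1}}$. So $K_j\|\beta-K_j\alpha\|\to0$. By (\ref{bad}) this forces $\beta\notin\Z\alpha+\Z$, and (\ref{nlr}) holds. Fix a small $\delta>0$, and let $k$ be even with $\delta q_{n_j}\leq|k|<\delta q_{n_{j+1}}$. As $k\neq K_j$, we have for large $j$
$$\|\beta-k\alpha\|\geq\frac c{|k|+K_j}-\frac C{q_{n_{j+1}}}\geq\frac c{2(|k|+K_j)}\geq\frac c{2(1+C/\delta)|k|}.$$
Hence $T$ is not rigid. \qed

\subsection{Rigid and non rigid measures}
The last example uses a coboundary with four discontinuities, of a type studied in \cite{cm}.

\begin{pp}\label{dep} There is a minimal system with $d=4$, over a rotation with bounded partial quotients, which has exactly three ergodic measures. Two of them are rigid and the third is not. \end{pp}
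\pf Let $\alpha=[0,100,100,\dots]$. Then $q_{n+1}\geq100q_n$, $\frac1{102}\leq q_n|\theta_n|\leq\frac1{100}$, and $\|q_nq_l\alpha\|\leq100^{-1-|n-l|}$. By nested intervals, choose irrational numbers $\gamma,\gamma'$ in $]0,1[$ with $q_n\gamma\in[0.2,0.3]$ and $q_n\gamma'\in[0.6,0.7]$ modulo $1$ for all $n\geq0$. Let $J=[\gamma,\gamma'[$. For $j\geq1$ put $n_j=2^j$ and $t_j=2\theta_{n_j}>0$. Every subsum $y$ of $\sum t_j$ satisfies
\begin{equation}\label{sub}\|q_ny\|\leq0.03\quad\mbox{for all }n.\end{equation}
Let $u$ and $v$ be the sums of the $t_j$ over odd and over even $j$. All functions below take values in $\Z/2\Z$. Put $\varphi=1_{[0,u[}+1_{[v,v+u[}$, which vanishes on $J$, and define on $\T\times(\Z/2\Z)^2$
$$T(x,s,s')=(Rx,\ s+\varphi(x),\ s'+s1_J(x)).$$

The marked points are $0,v,u,u+v,\gamma,\gamma'$. For each of their differences $\xi$, the sequence $\|q_n\xi\|$ does not tend to $0$. This follows from (\ref{sub}) and the choice of $\gamma,\gamma'$ if one of these two points is involved. For $u$, $v$, $u\pm v$ it is seen along $n=n_j$ with $j$ of a suitable parity. So the marked points lie on distinct orbits. The permutations generate a transitive group, so $M$ is connected and has no vertical saddle connection. Hence $T$ is minimal (see \cite{mat}, or \cite[Proposition 4]{fh}).

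Define $\varphi_j$ like $\varphi$, keeping only $t_1,\dots,t_j$ in $u$ and $v$. Then $\varphi_0=0$ and $\varphi_j+\varphi_{j-1}=1_{I_j}+1_{R^{m_j}I_j}$, where
$$I_j=[y_j,y_j+t_j[,\qquad y_j=\sum_{i<j,\ j-i\text{ even}}t_i,\qquad m_j=\sum_{i<j,\ j-i\text{ odd}}2q_{n_i}.$$
Let $A_j=\sum_{0\leq l<m_j}1_{R^lI_j}$. Since $\sum m_jt_j<\infty$, the sum $A=\sum_jA_j$ is almost everywhere finite, and $\varphi=A+A\circ R^{-1}$. So $s+A(R^{-1}x)$ is $T$-invariant. On the set where it equals $\rho\in\Z/2\Z$, $T$ is the two-point extension of $R$ by $\rho1_J+A1_J$.

We show that $A1_J$ is a coboundary. Put $c_l=\sum_{0\leq i<l}1_J\circ R^i$. First, $c_{m_j}=0$ on $I_j$. Indeed, the orbit segment of length $m_j$ of a point of $I_j$ splits into blocks of length $2q$, with $q=q_{n_i}$, $i<j$. Such a block starts at $y+\tau$, where $y$ is a subsum as in (\ref{sub}) and $0\leq\tau<t_j$. Its second half starts at $y+\tau+\theta$, with $\theta=\theta_{n_i}$. The two halves visit $J$ equally often, unless $\gamma$ or $\gamma'$ is congruent to $y+\tau'+l\alpha$ with $0\leq\tau'\leq2\theta$ and $0\leq l<q$. But then $\|q\gamma\|$ or $\|q\gamma'\|$ would be at most $0.03+3q\theta\leq0.06$, which is false. It follows that $B_j=\sum_{0\leq l<m_j}(1_{I_j}c_l)\circ R^{-l}$ satisfies $B_j\circ R+B_j=A_j1_J$. The support of $B_j$ has measure at most $m_jt_j$, so we may sum over $j$.

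Thus $(T,\lambda)$ is isomorphic to the disjoint union of two copies of $R$ and of the extension of $R$ by $1_J$. The rotation is rigid. After moving the origin to $\gamma$, the extension has one marked point $\gamma'-\gamma$, and $\|q_n(\gamma'-\gamma)\|\geq0.3$ for all $n$. It is ergodic by Corollary \ref{erg}, and it is not rigid by Corollary \ref{comm}. Since every invariant measure is absolutely continuous, there is no other ergodic measure. \qed\\

In this example the image of $\gamma$ in $\T^2$ stays away from those of the other marked points at every scale. This is the isolation hypothesis of \cite[Theorem 15]{fh}, whose conclusion is non-rigidity for every ergodic measure. That conclusion therefore has to be restricted; the proof given there averages over all $d$ points of a fibre. It is valid for Lebesgue measure, as Theorem \ref{main}(c) confirms. In particular, the uniquely ergodic examples of \cite{fh}, including those of its Theorem 1, are not affected.

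\end{document}
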